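\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{Bergman geodesics and the infimum of the H-functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

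\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan-Sz\'ekelyhidi that, on a Fano manifold, the infimum of the H-functional is the supremum of the H-invariants of test-configurations. Every metric in the proof is smooth, and the only fact needed about the K\"ahler-Ricci flow is that it exists for all time. The test-configurations are obtained by diagonalising $L^2$ inner products on $H^0(X,-kK_X)$ for a fixed $k$, and they are optimal up to an error $O(1/k)$.
\end{abstract}

\maketitle

\section{Introduction}

How close can a K\"ahler metric on a Fano manifold $X$ come to being K\"ahler-Einstein? By Chen-Donaldson-Sun \cite{CDS}, the existence of an exact solution is decided by the degenerations of $X$. Dervan-Sz\'ekelyhidi showed that degenerations also determine the smallest possible error, when this is measured by the H-functional $H(\omega)=\int_X he^h\omega^n$, with $h$ the normalised Ricci potential of $\omega$.

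\begin{theorem}[\cite{DS}]\label{main}
For every Fano manifold $X$,
\[ \inf_{\omega\in c_1(X)}H(\omega)=\sup_{\X}H(\X), \]
where $\X$ runs over the test-configurations for $X$. The supremum is unchanged if $\X$ runs over all $\R$-degenerations, or only over special degenerations.
\end{theorem}

The H-invariant $H(\X)$, which for vector fields is due to Tian-Zhang-Zhang-Zhu \cite{TZZZ}, is recalled in Definition \ref{def:H}. The inequality $H(\omega)\geq H(\X)$ goes back to He \cite{He}. The difficulty lies in finding degenerations for which it is almost sharp. In \cite{DS} they come from the Gromov-Hausdorff limit of the K\"ahler-Ricci flow, through the work of Chen-Wang \cite{CW} and Chen-Sun-Wang \cite{CSW}. Hisamoto \cite{H1} later found a proof by pluripotential theory. Building on Darvas-He \cite{DH}, he takes a weak geodesic ray asymptotic to the flow, and approximates it by multiplier ideals as in Berman-Boucksom-Jonsson \cite{BBJ}.

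In this note we read the test-configurations off from the flow directly. This also gives a rate.

\begin{theorem}\label{rate}
Let $\omega_t$ be a solution of the K\"ahler-Ricci flow in $c_1(X)$. There is a constant $C$, depending only on $\omega_0$, such that for every large $k$ some test-configuration $\X_k$ of exponent $k$ satisfies
\[ H(\X_k)\geq \inf_{t\geq0}H(\omega_t)-C/k. \]
\end{theorem}

To construct $\X_k$, we diagonalise the $L^2$ inner product on $H^0(X,-kK_X)$ at time $T$ with respect to the one at time $0$. This gives an orthonormal basis with weights, and we let $T\to\infty$ with $k$ fixed. The key point is a bound on the weights that is independent of $T$ (Proposition \ref{key}). For fixed $T$ such a bound is easy at levels $\ell\to\infty$, and Berndtsson's convexity theorem carries it from level $\ell$ down to level $k$.

The analytic results we quote are Cao's long time existence theorem, the leading term of the Bergman kernel expansion, and the smooth case of Berndtsson's theorem. On the algebraic side we use resolution of singularities and the Duistermaat-Heckman formula. We need no estimates along the flow as $t\to\infty$, and no weak geodesics, finite energy spaces or multiplier ideals. The last compactness step takes place in a unitary group.

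The statement about special degenerations is treated separately in Section \ref{sec:special}, using a criterion of Zhuang from birational geometry. There we also record the following consequence, which is known from \cite{DS,H1}.

\begin{corollary}\label{flow}
From any initial metric, $H(\omega_t)$ converges to $\sup_\X H(\X)$ along the K\"ahler-Ricci flow.
\end{corollary}

It is also shown in \cite{DS} that some $\R$-degeneration attains the supremum. We do not reprove this additional statement; see Remark \ref{attained}.

Several of our ideas have precedents. The plan of replacing the flow by a ray, while controlling the integral of $e^{-\dot\phi}$, is Hisamoto's \cite{H1}. He also proved an analogue of Theorem \ref{main} for Hermitian forms at a fixed level \cite{H2}. Approximation by Bergman geodesics is due to Phong-Sturm \cite{PS}. The use of convexity to compare with a fixed level comes from Berndtsson \cite{B2} and Darvas-Lu-Rubinstein \cite{DLR}, and is central to Zhang's proof of the uniform Yau-Tian-Donaldson conjecture \cite{Zh}. Lemma \ref{paths}(a) is a matrix version of Lempert's principle of least action \cite{Lem}, and our proof of He's inequality is modelled on Donaldson's lower bound for the Calabi functional \cite{Don}.

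\medskip

\noindent{\bf Notation and conventions:} We write $n=\dim X$, $V=(-K_X)^n$, $R_k=H^0(X,-kK_X)$, $N_k=\dim R_k$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\cH$ be the set of smooth metrics $\phi$ on $-K_X$, written additively, with $\omega_\phi=dd^c\phi>0$. Then $e^{-\phi}$ is a volume form, and we put
\[ L(\phi)=-\log\int_Xe^{-\phi},\qquad \mu_\phi=e^{L(\phi)-\phi},\qquad \MA(\phi)=V^{-1}\omega_\phi^n. \]
The last two are probability measures, and $h_\phi=\log(\mu_\phi/\MA(\phi))$ is the normalised Ricci potential of $\omega_\phi$. The functional $L$ is increasing, and its differential at $\phi$ is $\mu_\phi$. Unless stated otherwise, $k$ is large enough that $-kK_X$ is very ample and $R_k$ generates $\bigoplus_mR_{mk}$.

\section{Bergman geodesics and the H-invariant}

\subsection{Analytic aspects}

A metric $\phi\in\cH$ defines an inner product on $R_k$ by
\[ \|s\|^2_\phi=\int_X|s|^2e^{-(k+1)\phi}. \]
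Given an orthonormal basis $s_i$, set
\[ P_k\phi=\frac1k\log\Big(\frac1{N_k}\sum_i|s_i|^2\Big)\in\cH,\qquad \beta_k(\phi)=e^{kP_k\phi-(k+1)\phi}. \]
Thus $\beta_k(\phi)$ is the average of the probability measures $|s_i|^2e^{-(k+1)\phi}$. The Bergman kernel expansion \cite[Theorem 4.1.1]{MM} gives
\begin{equation}\label{bergman}
\frac{\beta_k(\phi)}{\MA(\phi)}=1+O(1/k),\qquad\text{and hence}\qquad P_k\phi-\phi=O(1/k).
\end{equation}
Both estimates hold in $C^2$, uniformly for $\phi$ in a compact smooth family. H\"older's inequality, applied to $e^{-\phi}=\beta_k(\phi)^{\frac1{k+1}}(e^{-P_k\phi})^{\frac k{k+1}}$, gives
\begin{equation}\label{holder}
L(P_k\phi)\leq(1+1/k)\,L(\phi).
\end{equation}

A smooth path $u_t$ in $\cH$ is a \emph{subgeodesic} if $u_{\mathrm{Re}\,z}(x)$ is plurisubharmonic in $(z,x)$. Equivalently, $\ddot u_t\geq|\partial\dot u_t|^2$, where the norm is taken with respect to $i\partial\bar\partial u_t$. Berndtsson's positivity theorem for direct images, applied to $K_X+(k+1)(-K_X)$, has the following special case.

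\begin{theorem}[{\cite[Theorem 1.2]{B1}}]\label{bo}
Let $u_t$ be a subgeodesic. For any $k\geq0$ and any nonzero $\xi\in R_k^*$, the logarithm of the dual norm $\|\xi\|^2_{u_t}$ is convex in $t$. In particular, taking $k=0$, the function $L(u_t)$ is convex.
\end{theorem}

A basis $\sigma_i$ of $R_k$ with real weights $\lambda_i$ defines the \emph{Bergman geodesic}
\[ u_t=\frac1k\log\Big(\frac1{N_k}\sum_ie^{kt\lambda_i}|\sigma_i|^2\Big), \]
which is a subgeodesic. Its initial velocity is $\dot u_0=\sum\lambda_i|\sigma_i|^2/\sum|\sigma_i|^2$. If the basis is orthonormal for $\phi$, then $u_0=P_k\phi$, and convexity of the exponential gives
\begin{equation}\label{jensen}
\int_Xe^{-\dot u_0}\beta_k(\phi)\leq\frac1{N_k}\sum_ie^{-\lambda_i}.
\end{equation}

\begin{definition}
Let $\phi,\psi\in\cH$ and $T>0$. Choose a basis $\sigma_i$ of $R_k$ which is orthonormal for $\phi$ and orthogonal for $\psi$, and define $\lambda_i$ by $\|\sigma_i\|_\psi^2=e^{-(k+1)T\lambda_i}$. We call $(\sigma_i,\lambda_i)$ the \emph{weighted basis} of $(\phi,\psi;T)$, and we set
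\[ Z_k(\phi,\psi;T)=\frac1{N_k}\sum_ie^{-\lambda_i}. \]
\end{definition}

The Bergman geodesic of this weighted basis starts at $P_k\phi$ and reaches $P_k\psi$ at time $(1+1/k)T$. Note that $Z_k$ is continuous in $T$ and under uniform convergence of $\phi$ and $\psi$.

\begin{lemma}\label{paths}
Let $\phi_t$, $0\leq t\leq T$, be a smooth path in $\cH$.
\begin{itemize}
\item[(a)] We have $\displaystyle Z_k(\phi_0,\phi_T;T)\leq\frac1T\int_0^T\Big(\int_Xe^{-\dot\phi_t}\beta_k(\phi_t)\Big)dt$.
\item[(b)] If $\phi_t$ is a subgeodesic, then $\displaystyle Z_k(\phi_0,\phi_T;T)\leq\int_Xe^{-\dot\phi_0}\beta_k(\phi_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G_t$ be the positive operator representing $\|\cdot\|^2_{\phi_t}$ with respect to $\|\cdot\|^2_{\phi_0}$, and put
\[ f(t)=t\,\tr G_t^{1/((k+1)t)}=N_k\,t\,Z_k(\phi_0,\phi_t;t). \]
This is smooth for $t>0$. It tends to $0$ as $t\to0$, since the weights are bounded by $\sup|\dot\phi|$. Fix $t>0$, and let $(\sigma_i,\lambda_i)$ be the weighted basis of $(\phi_0,\phi_t;t)$. The probability measures $\nu_i=|\sigma_i|^2e^{-(k+1)\phi_t}/\|\sigma_i\|^2_{\phi_t}$ have average $\beta_k(\phi_t)$. In this basis $G_t$ is diagonal, and
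\[ (\dot G_t)_{ii}=-(k+1)\,a_i\,(G_t)_{ii},\qquad a_i=\int_X\dot\phi_t\,\nu_i. \]
The differential of $G\mapsto\tr G^p$ is $p\tr(G^{p-1}\,\cdot\,)$. Together with $1+y\leq e^y$ and Jensen's inequality, this gives
\[ f'(t)=\sum_ie^{-\lambda_i}(1+\lambda_i-a_i)\leq\sum_ie^{-a_i}\leq N_k\int_Xe^{-\dot\phi_t}\beta_k(\phi_t). \]
Integrating from $0$ to $T$ proves (a).

(b) Let $(\sigma_i,\lambda_i)$ be the weighted basis of $(\phi_0,\phi_T;T)$, with dual basis $\xi_i$. The convex function $\log\|\xi_i\|^2_{\phi_t}$ equals $0$ at $t=0$ and $(k+1)T\lambda_i$ at $t=T$. It is the logarithm of a diagonal entry of the inverse Gram matrix, so its derivative at $0$ is $(k+1)\int_X\dot\phi_0|\sigma_i|^2e^{-(k+1)\phi_0}$. Hence
\[ \lambda_i\geq\int_X\dot\phi_0\,|\sigma_i|^2e^{-(k+1)\phi_0}. \]
Now apply Jensen's inequality to $e^{-\lambda_i}$ and average over $i$.
\end{proof}

\subsection{Algebraic aspects}

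Following \cite{DS}, an \emph{$\R$-degeneration} $\X$ is a decreasing multiplicative $\R$-filtration $F$ of $\bigoplus_mR_{mr}$, for some $r$, with finitely generated associated graded ring. Test-configurations correspond to the finitely generated $\Z$-filtrations \cite[Proposition 2.15]{BHJ}. A \emph{special degeneration} is a test-configuration with $\Q$-Fano central fibre, whose weights may be rescaled by a positive real number.

For sufficiently divisible $k$, the filtration of $\bigoplus_m R_{mk}$ is generated in degree $k$. This means that there are a basis $\sigma_i$ of $R_k$ and numbers $\lambda_i$ such that
\[ F^\lambda R_{mk}=\mathrm{span}\{\sigma_{i_1}\cdots\sigma_{i_m}:\ k(\lambda_{i_1}+\dots+\lambda_{i_m})\geq\lambda\}\quad\text{for all }m\geq1. \]
We call $(\sigma_i,\lambda_i)$ a \emph{presentation} of $\X$ of degree $k$. By the Gram-Schmidt process, the basis can be taken orthonormal for any given inner product. Conversely, any basis with weights $\lambda_i\in\frac1k\Z$ presents a test-configuration of exponent $k$, namely the closure in $\pr^{N_k-1}\times\C$ of the points $([\tau^{-k\lambda_i}\sigma_i(x)]_i,\tau)$, with $x\in X$ and $\tau\in\C^*$.

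As the degree $k$ of the presentation tends to infinity, the weights stay bounded, and their distribution converges to the Duistermaat-Heckman measure $\mathrm{DH}_\X$ \cite[Section 5]{BHJ}. For a prime divisor $E$ over $X$ with log discrepancy $A(E)$, and $v=b\ord_E$ with $b\geq0$, write $A(v)=bA(E)$.

\begin{definition}\label{def:H}
The \emph{H-invariant} of $\X$ is $H(\X)=-V\big(L(\X)+\log Z(\X)\big)$, where
\begin{align*}
Z(\X)&=\int_\R e^{-\lambda}\,\mathrm{DH}_\X=\lim_{k}\frac1{N_k}\sum_ie^{-\lambda_i},\\
L(\X)&=\inf_{v=b\ord_E}\Big\{A(v)+\max_i\big(\lambda_i-v(\sigma_i)/k\big)\Big\}.
\end{align*}
\end{definition}

For each $m$, the maximum above is the largest value of $(\lambda-v(s))/mk$ with $0\neq s\in F^\lambda R_{mk}$. So $L(\X)$ does not depend on the presentation. It is the invariant $L^{\mathrm{NA}}$ of \cite{Ber} and \cite[Section 7]{BHJ}.

\begin{remark}\label{conventions}
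Definition \ref{def:H} is the form of the invariant used in \cite{H1} and, up to sign, in \cite{HL,BLXZ}. For a special degeneration it equals the integral
\[ \int_{\X_0}\theta e^{h}\omega^n-V\log\Big(V^{-1}\int_{\X_0}e^\theta\omega^n\Big) \]
of \cite[Definition 2.2]{DS}, where the Hamiltonian $\theta$ corresponds to $-\lambda$; see \cite{Ber,HL}.

For other degenerations, \cite{DS} expresses the term $L(\X)$ through the expansion $b_0m^{n+1}+b_1m^n+\cdots$ of the total weight of the central fibre. The combination of $b_0$ and $b_1$ that reproduces the integral above is $\DF(\X)+\int\lambda\,\mathrm{DH}_\X$, with $\DF$ normalised as in \cite{BHJ}. (The formula printed in the preprint of \cite{DS} involves $b_1$ alone, and we read it in this way.) This quantity is at least $L(\X)$, with equality for special degenerations \cite{Ber}, \cite[Section 7]{BHJ}. Since we show that special degenerations suffice, our proof also gives Theorem \ref{main} for that version of the invariant, with rescalings allowed as in \cite{DS}.
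\end{remark}

The next lemma is standard. Part (a) is a case of Berman's slope formula \cite{Ber}, and we include the proofs for convenience.

\begin{lemma}\label{slope}
Let $u_t$ be the Bergman geodesic of a presentation $(\sigma_i,\lambda_i)$ of $\X$ of degree $k$.
\begin{itemize}
\item[(a)] We have $\lim_{t\to\infty}L(u_t)/t=L(\X)$.
\item[(b)] If all $\lambda_i\in\frac1k\Z$, then $Z(\X)\leq\int_Xe^{-\dot u_0}\MA(u_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a log resolution $Y\to X$ of $\sum\Div\sigma_i$. Cover $Y$ by finitely many polydiscs $\{|z_j|<1\}$, with $z_j$ algebraic local parameters, such that near the closure of each one the $\sigma_i$ and the Jacobian are monomials times units. For $b\in\R_{\geq0}^n$ let $v_b$ be the monomial valuation with $v_b(z_j)=b_j$. Substituting $|z_j|^2=e^{-tb_j}$ shows that the integral of $e^{-u_t}$ over the polydisc is comparable, uniformly in $t$, to
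\[ t^n\int_{\R^n_{\geq0}}e^{-tg(b)}db,\qquad g(b)=A(v_b)+\max_i\big(\lambda_i-v_b(\sigma_i)/k\big). \]
The function $g$ is piecewise affine, and it grows linearly because some $\sigma_i$ is a unit. So $L(u_t)/t$ tends to the minimum of $g$ over all the polydiscs. This is at least $L(\X)$, since $v_b$ is of the form $b'\ord_E$ when $b$ is rational. It is at most $L(\X)$, since any given $E$ appears on some choice of $Y$.

(b) Integration by parts and the subgeodesic inequality give
\[ \frac d{dt}\int_Xe^{-\dot u_t}\MA(u_t)=-\int_Xe^{-\dot u_t}\big(\ddot u_t-|\partial\dot u_t|^2\big)\MA(u_t)\leq0. \]
So it is enough to see that this integral tends to $Z(\X)$. Under the identification of $X$ with the fibre $\X_\tau\subset\pr^{N_k-1}$ over $\tau=e^{-t/2}$, the measure $\MA(u_t)$ is the normalised Fubini-Study volume, and $\dot u_t$ is the Hamiltonian $\sum\lambda_i|z_i|^2/\sum|z_i|^2$. As $t\to\infty$, these fibres converge to the cycle of $\X_0$. The Duistermaat-Heckman formula says that this Hamiltonian pushes the normalised Fubini-Study volume of that cycle forward to $\mathrm{DH}_\X$; see \cite[Section 5]{Don}, \cite[Section 3]{BHJ} and \cite[Proposition 4.1]{BWN}.
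\end{proof}

\section{The H-functional}

In our notation the H-functional is a relative entropy:
\[ H(\omega_\phi)=V\int_X\log\frac{\mu_\phi}{\MA(\phi)}\,\mu_\phi. \]
We begin with the easier half of Theorem \ref{main}.

\begin{theorem}[\cite{He,DS}]\label{lower}
We have $H(\omega)\geq H(\X)$ for every K\"ahler metric $\omega\in c_1(X)$ and every $\R$-degeneration $\X$.
\end{theorem}

\begin{proof}
Write $\omega=\omega_\phi$. Take a presentation $(\sigma_i,\lambda_i)$ of degree $k$ which is orthonormal for $\phi$, let $u_t$ be its Bergman geodesic, and put $\mu=\mu_{P_k\phi}$. By convexity of $L(u_t)$ and Lemma \ref{slope}(a), we have $L(\X)\geq\int_X\dot u_0\,\mu$. Jensen's inequality for $\mu$, together with \eqref{jensen}, gives
\[ -L(\X)-\int_X\log\frac{\mu}{\beta_k(\phi)}\,\mu\leq\log\int_Xe^{-\dot u_0}\beta_k(\phi)\leq\log\Big(\frac1{N_k}\sum_ie^{-\lambda_i}\Big). \]
Let $k\to\infty$. By \eqref{bergman} we obtain $-L(\X)-V^{-1}H(\omega)\leq\log Z(\X)$.
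\end{proof}

We turn to the flow $\dot\omega_t=\omega_t-\Ric\omega_t$, which by Cao \cite{Cao} has a smooth solution for all $t\geq0$. Write $\omega_t=\omega_{\phi_t}$, where $L(\phi_0)=0$ and $\dot\phi_t=-h_{\phi_t}$. From the definition of the Ricci potential,
\begin{equation}\label{identities}
\int_Xe^{-\dot\phi_t}\MA(\phi_t)=1,\qquad\frac d{dt}L(\phi_t)=-V^{-1}H(\omega_t).
\end{equation}
These two identities are all that we use about the flow. The first one leads to our main estimate.

\begin{proposition}\label{key}
For every $T>0$ we have
\[ Z_k(\phi_0,\phi_T;T)\leq\sup_X\frac{\beta_k(\phi_0)}{\MA(\phi_0)}. \]
\end{proposition}

\begin{proof}
Fix $k$ and $T$, and let $\ell$ be large. By Lemma \ref{paths}(a), together with \eqref{bergman} for the compact family $(\phi_t)_{0\leq t\leq T}$ and \eqref{identities},
\[ \limsup_{\ell\to\infty}Z_\ell(\phi_0,\phi_T;T)\leq1. \]
Let $u_t$ be the Bergman geodesic of the weighted basis of $(\phi_0,\phi_T;T)$ in $R_\ell$. It is a subgeodesic joining $P_\ell\phi_0$ to $P_\ell\phi_T$ in time $(1+1/\ell)T$. Apply Lemma \ref{paths}(b) to it at level $k$, and then \eqref{jensen} at level $\ell$:
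\begin{align*}
Z_k\big(P_\ell\phi_0,P_\ell\phi_T;(1+1/\ell)T\big)&\leq\int_Xe^{-\dot u_0}\beta_k(P_\ell\phi_0)\\
&\leq\sup_X\frac{\beta_k(P_\ell\phi_0)}{\beta_\ell(\phi_0)}\cdot Z_\ell(\phi_0,\phi_T;T).
\end{align*}
Now let $\ell\to\infty$. By \eqref{bergman} we have $P_\ell\phi_0\to\phi_0$, $P_\ell\phi_T\to\phi_T$ and $\beta_\ell(\phi_0)\to\MA(\phi_0)$ uniformly, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $c=V^{-1}\inf_tH(\omega_t)$, so that $L(\phi_T)\leq-cT$ by \eqref{identities}. Fix a large $k$. Below, $C$ denotes constants depending only on $\omega_0$.

For $T>0$ let $(\sigma_i^T,\lambda_i^T)$ be the weighted basis of $(\phi_0,\phi_T;T)$ in $R_k$. Truncate the weights and round them down, by setting
\[ \kappa_i^T=\tfrac1k\big\lfloor k\min(\lambda_i^T,k)\big\rfloor\leq\lambda_i^T. \]
Since $e^{-\kappa_i^T}\leq e^{1/k}(e^{-\lambda_i^T}+e^{-k})$, Proposition \ref{key} and \eqref{bergman} give
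\begin{equation}\label{weights}
\frac1{N_k}\sum_ie^{-\kappa_i^T}\leq1+C/k.
\end{equation}
In particular the $\kappa_i^T$ are bounded below independently of $T$, and so they take only finitely many values.

Let $u^T_t$ be the Bergman geodesic of $(\sigma_i^T,\kappa_i^T)$, and let $T'=(1+1/k)T$. Then $u_0^T=P_k\phi_0$ and $u^T_{T'}\leq P_k\phi_T$. By \eqref{holder} we get $L(u_0^T)\leq0$ and $L(u^T_{T'})\leq-cT'$. Convexity now gives
\begin{equation}\label{decay}
L(u^T_t)\leq-ct\qquad\text{for }0\leq t\leq T'.
\end{equation}

Choose a sequence $T\to\infty$ along which $\kappa_i^T=\kappa_i$ is constant and the $\phi_0$-orthonormal bases $\sigma_i^T$ converge to a basis $\sigma_i$. Let $\X_k$ be the test-configuration presented by $(\sigma_i,\kappa_i)$, and let $u_t$ be its Bergman geodesic. For each fixed $t$ we have $u_t^T\to u_t$ uniformly. So \eqref{decay} gives $L(u_t)\leq-ct$ for all $t\geq0$, and by Lemma \ref{slope}(a)
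\[ L(\X_k)\leq-c. \]
On the other hand, Lemma \ref{slope}(b), \eqref{jensen}, \eqref{bergman} and \eqref{weights} give
\[ Z(\X_k)\leq\int_Xe^{-\dot u_0}\MA(P_k\phi_0)\leq\sup_X\frac{\MA(P_k\phi_0)}{\beta_k(\phi_0)}\cdot\frac1{N_k}\sum_ie^{-\kappa_i}\leq1+C/k. \]
Therefore $H(\X_k)\geq Vc-C/k$.
\end{proof}

Theorems \ref{rate} and \ref{lower} together show that
\begin{equation}\label{chain}
\inf_\omega H(\omega)\leq\inf_tH(\omega_t)\leq\sup_\X H(\X)\leq\inf_\omega H(\omega),
\end{equation}
whether $\X$ runs over test-configurations or over $\R$-degenerations. This proves Theorem \ref{main}, except for the assertion about special degenerations.

\section{Special degenerations and the K\"ahler-Ricci flow}\label{sec:special}

The remaining assertion is purely algebraic. It was proved by Han-Li \cite{HL}, who follow the H-invariant through the minimal model program of Li-Xu \cite{LX}. We give a short argument instead, which combines the log canonical slope of Xu-Zhuang \cite{XZ} (compare \cite{BLXZ}) with the usual tie-breaking trick and the following criterion.

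\begin{theorem}[{Zhuang, see \cite[Theorem 4.12]{Xu}}]\label{zhuang}
Let $D\sim_\Q-K_X$ be effective and let $0<a<1$. Suppose that $(X,aD)$ is log canonical and that $E$ is its only log canonical place. Then for $w=b\ord_E$ with $b>0$, the filtration $F_w^\lambda R_k=\{s:w(s)\geq\lambda\}$ is a special degeneration.
\end{theorem}

\begin{proposition}\label{special}
For any test-configuration $\X$ and any $\epsilon>0$, there is a special degeneration $\X'$ with $H(\X')\geq H(\X)-V\epsilon$.
\end{proposition}

\begin{proof}
The trivial degeneration has H-invariant zero, so we may assume $H(\X)>0$. Fix a presentation $(\sigma_i,\lambda_i)$ of degree $k$. Then $L(\X)<-\log Z(\X)\leq\max\lambda_i$, and we pick a rational $\gamma<\max\lambda_i$ with $L(\X)<\gamma<L(\X)+\epsilon$. Let $\Pi$ be the rational polytope of probability vectors $p$ with $\sum p_i\lambda_i\geq\gamma$. Put
\[ D_p=\frac1k\sum_ip_i\Div\sigma_i,\qquad f(E)=\min_{p\in\Pi}\ord_ED_p. \]

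We claim that $f(E)>A(E)$ if and only if some $w=b\ord_E$ with $b>0$ satisfies
\begin{equation}\label{good}
A(w)+\lambda_i-w(\sigma_i)/k<\gamma\qquad\text{for all }i.
\end{equation}
For the ``if'' direction, average \eqref{good} against $p\in\Pi$. Conversely, $f(E)>A(E)$ says that the convex hull of the points $(x_i,y_i)=(\ord_E(\sigma_i)/k-A(E),\,\lambda_i-\gamma)$ misses the quadrant $\{x\leq0\leq y\}$. A separating line gives $b,b'\geq0$ with $b'y_i<bx_i$ for all $i$. Some $x_i$ is negative, as the $\sigma_i$ have no common zero, and some $y_i$ is positive. Hence $b,b'>0$, and rescaling to $b'=1$ gives \eqref{good}.

Since $L(\X)<\gamma<\max\lambda_i$, the claim provides a divisor $E_0$ with $f(E_0)>A(E_0)$. For divisible $m$, the divisors $mD_p$ with $p$ a vertex of $\Pi$ span a linear system in $|-mK_X|$. Take a log resolution $\pi:Y\to X$ of this system, with a simple normal crossing divisor $\sum E_j$ containing $E_0$, the fixed part and the exceptional locus. Then $-\pi^*K_X-\sum f(E_j)E_j$ is nef. Choose rational $g_j\in(0,1)$ such that $-\pi^*K_X-\sum g_jE_j$ is ample, and set $d_j=(1-\delta)f(E_j)+\delta g_j$. Here $\delta>0$ is rational and so small that $d_0>A(E_0)$. After perturbing the $g_j$, the minimum
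\[ a=\min_jA(E_j)/d_j<1 \]
is attained at a single divisor $E=E_j$. Since $g_j<1\leq A(E)<d_j$, we have $f(E)>A(E)$.

The class $-\pi^*K_X-\sum d_jE_j$ is ample. By Bertini's theorem it is $\Q$-linearly equivalent to a small multiple $B$ of a smooth divisor transverse to $\sum E_j$. Then $D=\pi_*(B+\sum d_jE_j)$ satisfies $D\sim_\Q-K_X$, and $(X,aD)$ is log canonical with $E$ as its only log canonical place. Let $w=b\ord_E$ satisfy \eqref{good}, and let $\X'$ be the special degeneration $F_w$ given by Theorem \ref{zhuang}.

By \eqref{good} we have $F^\lambda R_{mk}\subset F_w^{\lambda+mk(A(w)-\gamma)}R_{mk}$ for all $m$ and $\lambda$, so $Z(\X')\leq e^{\gamma-A(w)}Z(\X)$. Taking $v=w$ in Definition \ref{def:H} gives $L(\X')\leq A(w)$. Hence $H(\X')\geq-V(\gamma+\log Z(\X))\geq H(\X)-V\epsilon$.
\end{proof}

Together with \eqref{chain}, this completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{flow}]
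The H-functional is non-increasing along the flow \cite{Pali,He}. So its limit is $\inf_tH(\omega_t)$, which equals $\sup_\X H(\X)$ by \eqref{chain}.
\end{proof}

\begin{remark}\label{attained}
The existence of an $\R$-degeneration attaining the supremum is a finite generation statement, which our argument does not address. Blum-Liu-Xu-Zhuang \cite[Theorem 1.2]{BLXZ} prove it by algebraic methods, with no reference to metrics. Their result and Theorem \ref{main} together recover the whole of \cite[Theorem 3.2]{DS} without using Gromov-Hausdorff limits.
\end{remark}

\end{document}
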